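# Determinant and trace-IMM equivalence testing without Lie algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Murthy, Nair and Saha proved that four problems are equivalent under randomized polynomial-time Turing reductions: equivalence testing for the trace of a product of matrices, equivalence testing for the determinant, full matrix algebra isomorphism, and isomorphism testing for the matrix multiplication tensor. We give a short proof. If $f=\operatorname{tr}(X_1\cdots X_d)$ in unknown coordinates, then the polynomials $\det X_k$ can be read off from the factors of the Hessian determinant of $f$. A determinant oracle turns them into matrices. On matrices of rank one, $f$ splits into bilinear factors that show how to assemble these matrices. We also give short proofs of the remaining reductions, including the one that the original proof imports from Garg, Gupta, Kayal and Saha.

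## 1. Introduction

### The theorem

Let $M_w$ be the algebra of $w\times w$ matrices over a field $\mathbb F$. Let $w\ge2$, $d\ge3$ and $n=w^2d$. We make the same assumptions as [MNS]: the characteristic of $\mathbb F$ is $0$ or greater than $n^5$, and univariate polynomials over $\mathbb F$ can be factored in randomized polynomial time. For problems with no parameter $d$, read $d=3$.

A *representation* of an $n$-variate polynomial $f$ is a tuple $(X_1,\dots,X_d)$ of $w\times w$ matrices of linear forms, whose $n$ entries are linearly independent, such that
$$f=\operatorname{tr}(X_1\cdots X_d).$$
Thus $f$ has a representation exactly when it is equivalent to the polynomial $\mathrm{Tr\text{-}IMM}_{w,d}$. We regard each $X_k$ as a linear map $\mathbb F^n\to M_w$ and read the index $k$ modulo $d$.

Each problem below asks for the stated object, or a report that none exists. Polynomials are given as black boxes.

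- **TRACE.** Given $f$ of degree $d$ in $n$ variables, find a representation. The only possible $w$ is $\sqrt{n/d}$.
- **TRACE-TI.** Given $f$ that is linear in each of $d$ blocks of $w^2$ variables, find a representation in which $X_k$ involves only the $k$-th block.
- **MMTI.** This is TRACE-TI with $d=3$.
- **DET.** Given $g$ of degree $w$ in $w^2$ variables, find a $w\times w$ matrix $Y$ of linearly independent linear forms with $g=\det Y$.
- **FMAI.** Given a basis of an algebra $\mathcal A\subseteq M_m$, find an algebra isomorphism $\mathcal A\to M_w$, where $w^2=\dim\mathcal A$.

Write $\le$ for randomized polynomial-time Turing reducibility.

**Theorem.**
$$\mathrm{TRACE}\le\mathrm{DET}\le\mathrm{FMAI}\le\mathrm{MMTI}\le\mathrm{TRACE\text{-}TI}\le\mathrm{TRACE}.$$
*Hence all five problems are equivalent. Neither $w$ nor $d$ needs to be bounded. The reduction from FMAI to MMTI is deterministic, makes one query, and works over every field.*

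This contains Theorems 1, 2 and 3 and Corollary 1.1 of [MNS].

### Previous work

Kayal [K12] solved DET over $\mathbb C$ using the Lie algebra of the symmetry group of the input. Grochow [Gr] solved TRACE-TI over $\mathbb C$. Kayal, Nair, Saha and Tavenas [KNST] gave a Lie-algebraic equivalence test for the $(1,1)$ entry of a matrix product. Gesmundo [Ge] determined the symmetries of Tr-IMM over $\mathbb C$. Garg, Gupta, Kayal and Saha [GGKS] proved $\mathrm{DET}\le\mathrm{FMAI}$ by decomposing the Lie algebra of the determinant.

Murthy, Nair and Saha [MNS] proved the other reductions. To my knowledge, [MNS] together with [GGKS] is the simplest existing proof of the equivalence. The Lie-algebra method is still used for new polynomial families; see [De].

### What is new

The equivalence is due to the authors above. The contribution here is a simpler proof, which also yields the last sentence of the Theorem.

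| Task | Proof in [MNS, GGKS] | Proof here |
|---|---|---|
| Separate the $d$ matrices and find their determinants | Structure of the Lie algebra, its irreducible invariant subspaces, and reconstruction of a branching program | Factor the Hessian determinant |
| Order, transpose and align the matrices | Evaluation dimension, uniqueness of minimal branching programs, and equations between Kronecker products | Substitute matrices of rank one and factor |
| $\mathrm{MMTI}\le\mathrm{TRACE}$ | The full symmetry group of Tr-IMM | A consequence of the two steps above |
| $\mathrm{FMAI}\le\mathrm{MMTI}$ | Characterize Tr-IMM by its Lie algebra, solve for a 4-tensor, and reduce it to a 3-tensor | Query the multiplication table |
| $\mathrm{DET}\le\mathrm{FMAI}$ | Decompose the Lie algebra of the determinant | One trace identity |

We use no result of [MNS] or [GGKS]. The three general theorems that we quote are stated in Section 2, and all three are also used in [MNS]. We do not claim a better running time.

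Several ingredients have earlier sources. Factoring the Hessian determinant to test equivalence is an idea of Kayal [K11]. Gupta, Saha and Thankey [GST] combined it with essential variables to handle read-once formulas. Gesmundo [Ge] studied the Hessian matrix of Tr-IMM in connection with its dual variety. Section 5 uses Albert's classical argument on isotopic algebras [A]; see also [BCS, Ch. 14]. The logarithmic Hessian formula in Section 6 is standard in the theory of Jordan algebras [Mc]. I have not found Lemma 1, or the use of identities (2) and (3) for these reductions, in the literature.

## 2. Tools and conventions

Besides textbook algebra and the Schwartz–Zippel lemma, we use the following.

**Black-box factoring [KT].** Given a black box for a nonzero polynomial of degree at most $D$ in $N$ variables, one can compute black boxes for its irreducible factors, each up to a nonzero scalar, in randomized time polynomial in $N$ and $D$. This assumes efficient univariate factoring and a characteristic that is $0$ or sufficiently large. We need it only for $D\le n^2$ and characteristic $0$ or greater than $n^5$.

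(If a finite field is too small for the random choices in [KT], use an extension of prime degree in $(D,2D]$. The factors remain irreducible there, and rescaling brings them back to $\mathbb F$. The input can be evaluated over the extension by interpolating along a curve.)

**Frobenius' theorem [F, Di].** Let $T:M_w\to M_w$ be a linear bijection with $\det T(Y)=c\det Y$ for a constant $c\neq0$. Then there are invertible $P,Q\in M_w$ such that $T$ is $Y\mapsto PYQ$ or $Y\mapsto PY^{\mathsf T}Q$.

**The Skolem–Noether theorem.** Every $\mathbb F$-algebra automorphism of $M_w$ is conjugation by an invertible matrix.

### Routine computations

Interpolation gives black boxes for partial derivatives. It also gives all coefficients of a polynomial of constant degree. Random points have coordinates in a fixed set of size $n^5$.

For a polynomial $g$ on $\mathbb F^n$, let $\partial_vg$ be its derivative in the direction $v$, and put
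$$N(g)=\{v\in\mathbb F^n:\partial_vg=0\}.$$
The codimension of $N(g)$ is the *number of essential variables* of $g$. As in [K11], we compute $N(g)$ by intersecting the spaces $\nabla g(a)^\perp$ for $n$ random points $a$. Indeed, while the intersection contains some $v\notin N(g)$, the next point lowers its dimension with probability at least $1-\deg(g)/n^5$.

If $X$ is a square matrix of independent linear forms, its cofactors are linearly independent. Hence $N(\det X)=\ker X$.

### Negative instances and running time

In Sections 3 and 6 we assume that a solution exists. On an arbitrary input, run the same algorithm and reject if a step fails or exceeds its time bound. Finally, check that the output forms are independent, and test the claimed identity at a random point. This rejects negative instances with high probability.

Each reduction has a fixed number of stages. A stage consists of polynomially many interpolations, linear algebra computations, factorizations or oracle calls, all of polynomial dimension and degree. The running time is therefore polynomial, including in the bit length over $\mathbb Q$. As usual, the lengths of black-box and oracle answers count towards the input size.

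## 3. TRACE reduces to DET

### The Hessian determinant

**Lemma 1.** *Let $(X_1,\dots,X_d)$ be a representation of $f$, and let $H=\det(\partial^2f/\partial x_i\partial x_j)$. Then $H\ne0$. Up to scalars, the irreducible factors of $H$ with at most $w^2$ essential variables are exactly $\det X_1,\dots,\det X_d$.*

*Proof.* An invertible linear substitution in $f$ changes $H$ by the same substitution and a nonzero scalar. So we may take the entries of the $X_k$ as the variables. Under the trace pairing, the gradient of $f$ is $R=(R_1,\dots,R_d)$, where
$$R_k=X_{k+1}X_{k+2}\cdots X_{k+d-1}.$$
Thus $H$ vanishes at a point exactly when the derivative of $R$ at that point vanishes in some nonzero direction $(D_1,\dots,D_d)$.

*(a) $H$ is nonzero.* At $(I,\dots,I)$, the derivative of $R_k$ is $S-D_k$, where $S=\sum_lD_l$. If all these vanish, then every $D_k$ equals $S$, so $(d-1)S=0$. Hence every $D_k$ is zero.

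*(b) Each $\det X_k$ divides $H$.* By cyclic symmetry, take $k=1$. Consider a point over the algebraic closure $\overline{\mathbb F}$ at which $X_1$ is singular and $X_2$ is invertible. Both $R_2$ and $R_3$ contain the factor $X_1$. So there are nonzero vectors $a,b$ with $R_3a=0$ and $b^{\mathsf T}R_2=0$. Put $M=ab^{\mathsf T}$ and take the nonzero direction
$$D_2=X_2M,\qquad D_3=-MX_3,\qquad D_l=0\quad(l\ne2,3).$$
The derivative of $X_2X_3$ in this direction is zero, and hence so is that of $R_l$ for $l\ne2,3$. The derivatives of $R_2$ and $R_3$ are $-MR_2=0$ and $R_3M=0$. So $H$ vanishes at the point.

Therefore $H\cdot\det X_2$ vanishes wherever $\det X_1$ does. Since $\det X_1$ is irreducible and does not divide $\det X_2$, the Nullstellensatz shows that it divides $H$. It has $w^2$ essential variables.

*(c) There are no other such factors.* Let $g$ be an irreducible factor of $H$. It inherits two properties from $f$.

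First, $g$ is homogeneous in each $X_k$ separately. Indeed, $f$ is linear in $X_k$, so every nonzero term in the expansion of the determinant $H$ has degree $n-2w^2$ in $X_k$. Factors of a homogeneous polynomial are homogeneous.

Second, for every $k$ and every off-diagonal matrix unit $E$, the polynomial $g$ is fixed by the substitution
$$\gamma_t:\ (X_k,X_{k+1})\longmapsto\bigl(X_k(I+tE),\ (I-tE)X_{k+1}\bigr).$$
Indeed, $\gamma_t$ fixes $f$ and has determinant $1$, so it fixes $H$. Hence $g\circ\gamma_t$ divides $H$ in $\mathbb F[t,x_1,\dots,x_n]$. It therefore does not involve $t$, and equals $g\circ\gamma_0=g$.

By the first property, nonzero derivatives of $g$ along different blocks have different multidegrees. So $N(g)=N_1\oplus\dots\oplus N_d$, where $N_k\subseteq M_w$ lies in the $k$-th block. By the second property, each $N_k$ is closed under left and right multiplication by off-diagonal matrix units. These generate the simple algebra $M_w$, so each $N_k$ is $0$ or $M_w$.

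Now suppose that $g$ has at most $w^2$ essential variables. Then at most one $N_k$ is $0$. The characteristic is $0$ or exceeds $\deg g$, so $g$ involves just one matrix $X_k$. Over $\overline{\mathbb F}$, the column operations $X_k\mapsto X_k(I+tE)$ bring any invertible $X_k$ to $\operatorname{diag}(\det X_k,1,\dots,1)$. They preserve $g$, so $g$ is a polynomial in $\det X_k$. Being homogeneous and irreducible, it is a scalar multiple of $\det X_k$. ∎

### The reduction

For the analysis, fix an unknown representation $X=(X_1,\dots,X_d)$ of $f$. The identities
$$\operatorname{tr}(X_1\cdots X_d)=\operatorname{tr}(X_2\cdots X_dX_1)=\operatorname{tr}(X_d^{\mathsf T}\cdots X_1^{\mathsf T})\tag{1}$$
produce $2d$ representations from $X$. We call them its *rotations and reversals*.

**Step 1: factor the Hessian determinant.** The polynomial $H$ has degree $n(d-2)$, and we can evaluate it using the black box for $f$. Factor it, and keep the distinct factors with at most $w^2$ essential variables. By Lemma 1, these are nonzero scalar multiples $g_k$ of the $\det X_k$. We do not yet know which factor has which index $k$.

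**Step 2: call the oracle.** Restrict $g_k$ to a complement of $N(g_k)=\ker X_k$. This is a positive instance of DET, since the scalar can be absorbed into one row of $X_k$. Extend the oracle's answer by zero on $N(g_k)$. We obtain a matrix $Y_k$ of linear forms with $\det Y_k=g_k$ and $\ker Y_k=\ker X_k$. By Frobenius' theorem,
$$X_k=P_kZ_kQ_k,\qquad Z_k\in\{Y_k,Y_k^{\mathsf T}\},$$
for some invertible constant matrices $P_k,Q_k$. Putting $G_k=Q_kP_{k+1}$ gives
$$f=\operatorname{tr}(Z_1G_1Z_2G_2\cdots Z_dG_d).$$
It remains to find the order, the transpositions and the $G_k$. One more factorization gives all three.

**Step 3: substitute matrices of rank one.** The entries of the $Y_k$ form a basis of the linear forms, so we may use them as coordinates. Substitute $Y_k=u_kv_k^{\mathsf T}$, where $u_k,v_k$ are vectors of new variables. Then $Z_k=p_kq_k^{\mathsf T}$, where $(p_k,q_k)$ is $(u_k,v_k)$ or $(v_k,u_k)$. The polynomial $f$ becomes
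$$(q_1^{\mathsf T}G_1p_2)\,(q_2^{\mathsf T}G_2p_3)\cdots(q_d^{\mathsf T}G_dp_1).\tag{2}$$
Each bilinear form in (2) has rank $w\ge2$, so it is irreducible. Factor (2) and interpolate the factors.

Form a graph on the $2d$ vectors $u_k,v_k$. Join each $u_k$ to $v_k$, and join two vectors if they occur in the same factor. By (2), this graph is the cycle
$$p_1,\ q_1,\ p_2,\ q_2,\ \dots,\ p_d,\ q_d.$$
Walk around it, starting along one of the edges $\{u_k,v_k\}$ in either direction. The $2d$ possible walks correspond to the rotations and reversals of $X$: a rotation shifts the indices, and a reversal reverses them and swaps each $p_k$ with $q_k$. Since $X$ was an arbitrary representation, we may assume that our walk is the one displayed.

The walk gives the order of the $Y_k$. It also tells us whether $p_k$ is $u_k$ or $v_k$, and hence gives $Z_k$. The coefficients of the factors give matrices $G'_k=c_kG_k$ with $c_k\ne0$.

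**Step 4: fix the scalar.** We have $\operatorname{tr}(Z_1G_1'\cdots Z_dG_d')=cf$, where $c=\prod_kc_k$. Find $c$ by evaluating at a random point, and output
$$(c^{-1}Z_1G_1',\ Z_2G_2',\ \dots,\ Z_dG_d').$$
The $G'_k$ are invertible, so this is a representation of $f$. This proves $\mathrm{TRACE}\le\mathrm{DET}$.

## 4. TRACE-TI reduces to TRACE

**Lemma 2.** *Let $X$ and $X'$ be representations of $f$. After replacing $X'$ by one of its rotations and reversals, $\ker X'_k=\ker X_k$ for all $k$.*

*Proof.* By Lemma 1, the $\det X'_k$ are, up to scalars, the factors kept in Step 1. So the matrices of $X'$ can serve as the output of Step 2. The cycle in Step 3 depends only on $f$ and these matrices, and it puts their kernels in a cyclic order, defined up to reversal. The analysis of Step 3 with the representation $X$ shows that this order is $\ker X_1,\dots,\ker X_d$. The same analysis with $X'$ shows that it is $\ker X'_1,\dots,\ker X'_d$. ∎

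To solve TRACE-TI, ask the TRACE oracle for a representation $X'$ and try its $2d$ rotations and reversals. Output one whose $k$-th matrix involves only the $k$-th block, for every $k$. Reject if there is none, or if the oracle rejects. By Lemma 2, this finds a solution whenever one exists. Since MMTI is a special case of TRACE-TI, we have $\mathrm{MMTI}\le\mathrm{TRACE\text{-}TI}\le\mathrm{TRACE}$.

## 5. FMAI reduces to MMTI

In this section $\mathbb F$ may be any field. Reject unless $\dim\mathcal A$ is a square $w^2$ and $\mathcal A$ has an identity element $e$. Finding $e$ amounts to solving a linear system. The case $w=1$ is then trivial.

Query the oracle on the trilinear form
$$T(x,y,\lambda)=\lambda(xy),\qquad x,y\in\mathcal A,\quad\lambda\in\mathcal A^*.$$
In the given basis and its dual, the coefficients of $T$ are the multiplication table of $\mathcal A$.

Suppose that $\rho:\mathcal A\to M_w$ is an isomorphism. The trace pairing is nondegenerate, so there is a linear bijection $\gamma:\mathcal A^*\to M_w$ with $\lambda(s)=\operatorname{tr}(\rho(s)\gamma(\lambda))$ for all $s$ and $\lambda$. Then $T=\operatorname{tr}(\rho(x)\rho(y)\gamma(\lambda))$ is a positive instance. So we may reject if the oracle does.

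Otherwise the oracle returns linear bijections $\alpha,\beta:\mathcal A\to M_w$ and $\gamma:\mathcal A^*\to M_w$ with
$$\lambda(xy)=\operatorname{tr}\bigl(\alpha(x)\beta(y)\gamma(\lambda)\bigr).$$
We claim that $\varphi(x)=\alpha(x)\alpha(e)^{-1}$ is an algebra isomorphism.

Since $\gamma$ is onto, the matrix $\alpha(x)\beta(y)$ depends only on the product $xy$. With $a=\alpha(e)$ and $b=\beta(e)$, this gives
$$\alpha(x)\beta(y)=\alpha(xy)\,b=a\,\beta(xy).$$
Choosing $x,y$ with $\alpha(x)=\beta(y)=I$ shows that $a$ and $b$ are invertible. Choosing $x=e$ gives $\beta(y)=a^{-1}\alpha(y)b$. Substituting this and cancelling $b$ yields
$$\alpha(xy)=\alpha(x)\,a^{-1}\alpha(y).$$
So the linear bijection $\varphi$ is multiplicative, and we output it. This proves $\mathrm{FMAI}\le\mathrm{MMTI}$, deterministically and with one query.

## 6. DET reduces to FMAI

Sections 3–5 replace the arguments of [MNS], which cites [GGKS] for the remaining reduction. We prove that reduction too.

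Let $V=\mathbb F^{w^2}$, and let $g=\det X$ for an unknown linear bijection $X:V\to M_w$. Pick a random $e\in V$, so that $g(e)\ne0$ with high probability. Replace $g$ by $g/g(e)$ and $X$ by $X(e)^{-1}X$. The scalar can be restored at the end by scaling one row of the answer. Write $\bar x=X(x)$, so that $\bar e=I$. Our aim is to compute the multiplication that $X$ induces on $V$.

**Step 1: compute two-sided multiplication.** Define the linear operator $U_x$ on $V$ by $\overline{U_xu}=\bar x\,\bar u\,\bar x$. At any point $x$ with $g(x)\ne0$, we can compute the symmetric matrix
$$B_x=\frac{\nabla g\,\nabla g^{\mathsf T}-g\,\nabla^2g}{g^2}\,(x),$$
where $\nabla^2g$ is the Hessian matrix. Jacobi's formula says that $\partial_ug/g=\operatorname{tr}(\bar x^{-1}\bar u)$. Differentiating it in the direction $v$ gives
$$u^{\mathsf T}B_xv=\operatorname{tr}(\bar x^{-1}\bar u\,\bar x^{-1}\bar v).$$
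This bilinear form is nondegenerate, and $B_xU_x=B_e$. So we can compute $U_x=B_x^{-1}B_e$.

If $g(x)=0$, we interpolate $U_{x+te}$, which is quadratic in $t$, from three values of $t$ with $g(x+te)\ne0$. At most $w$ values must be avoided, because $g(x+te)$ is monic of degree $w$ in $t$.

**Step 2: factor a trace.** The operator $M\mapsto PMQ$ on $M_w$ has trace $\operatorname{tr}P\cdot\operatorname{tr}Q$. The operator $U_xU_yU_z$ corresponds to $M\mapsto(\bar x\bar y\bar z)M(\bar z\bar y\bar x)$. Therefore
$$\operatorname{tr}(U_xU_yU_z)=\operatorname{tr}(\bar x\bar y\bar z)\cdot\operatorname{tr}(\bar z\bar y\bar x).\tag{3}$$
Both trilinear forms on the right are irreducible. Otherwise one of them would have a factor that is a linear form in a single argument, say $\ell(x)$. A nonzero $x\in\ker\ell$ would then satisfy $\operatorname{tr}(\bar xM)=0$ for all $M$, which is impossible.

Step 1 gives a black box for the left side of (3). Factor it and interpolate an irreducible factor $\tau$. Replacing the unknown $X$ by $X^{\mathsf T}$ preserves $g$ and the condition $\bar e=I$, and it swaps the two factors in (3). So we may assume that
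$$\tau(x,y,z)=c\operatorname{tr}(\bar x\bar y\bar z),\qquad c\ne0.$$

**Step 3: call the oracle.** Given $x$ and $y$, the linear system
$$\tau(s,e,z)=\tau(x,y,z)\quad\text{for all }z\in V$$
has a unique solution $s$, namely the vector with $\bar s=\bar x\bar y$. So we can compute the operators $L_x:y\mapsto s$. They form a subalgebra of $M_{w^2}$, and $\bar x\mapsto L_x$ is an isomorphism from $M_w$ onto it.

The FMAI oracle returns an isomorphism $\psi$ from this subalgebra to $M_w$. Then $\bar x\mapsto\psi(L_x)$ is an automorphism of $M_w$, and so it is a conjugation by the Skolem–Noether theorem. Hence
$$\det\psi(L_x)=\det\bar x=g(x).$$
We output the linear bijection $x\mapsto\psi(L_x)$. This proves $\mathrm{DET}\le\mathrm{FMAI}$ and completes the proof of the Theorem. ∎

**Remark.** Identity (3) also proves Frobenius' theorem over our fields, so that citation can be removed. Let $X,X':V\to M_w$ be linear bijections with proportional determinants, and normalize both at the same point $e$. The left side of (3) depends only on $g$ and $e$. By unique factorization, after possibly transposing $X'$, the two maps have the same $\tau$ up to a scalar. They therefore induce the same multiplication on $V$, and are conjugate by the Skolem–Noether theorem.
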